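\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\newcommand{\defemph}{\textit}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\ran}{\mathrm{Ran}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\mc}{\mathcal}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\res}{\restriction}
\newcommand{\cat}{{}^\frown}

\title{Perfect Trees and Minimal $\alpha$-Degrees below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

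\begin{document}

\begin{abstract}
The minimal $\al$-degree problem asks which admissible ordinals $\al$ carry a minimal $\al$-degree.
The existence theorems of MacIntyre, Shore and Maass from the 1970's already leave out ordinals below $\om_2^L$.
We solve the problem below $\aleph_\om^L$: every admissible $\al$ in this range has a minimal $\al$-degree, and so does every admissible ordinal whose cardinality in $L$ is regular.
We also obtain minimal $\al$-degrees for many $\al$ of singular cardinality $\kappa$ whose projectum exceeds $\kappa$.
The sets constructed are cuts determined by branches through trees.
When $\kappa$ is singular of countable cofinality these are Prikry's perfect trees, and the main step is a form of the minimality argument of Dobrinen, Hathaway and Prikry which treats $\kappa$ many names at once.
Our sets are not amenable, and we show that this is unavoidable at the first ordinal not covered by the earlier theorems.
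\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A long-standing program in higher recursion theory is to determine which classical constructions survive when $\om$ is replaced by an admissible ordinal $\al$.
Many priority arguments do, beginning with the solution of Post's problem by Sacks and Simpson \cite{SacksSimpson}.
Spector's construction of a minimal degree by perfect trees \cite{Spector} has been a notable exception.
The \emph{minimal $\al$-degree problem} asks for which admissible $\al$ there is a set $A\subseteq\al$, not $\al$-recursive, such that every set of smaller $\al$-degree is $\al$-recursive (see \cite{ChongFriedman} and \cite{Sacks}).

MacIntyre \cite{MacIntyre} found such sets when $\al$ is countable or is a regular cardinal.
Shore \cite{Shore} proved that they exist whenever $\al$ is $\Sigma_2$-admissible.
Maass \cite{Maass} weakened this hypothesis to the requirement that the $\Sigma_2$-cofinality of $\al$ be at least its $\Sigma_2$-projectum.
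We know of no published existence theorem which goes further.
Later work, such as \cite{Chong79}, concentrated on $\al=\aleph_\om^L$, but the gap begins much lower.

Recall that the \emph{projectum} $\al^*$ is the least ordinal having an $\al$-r.e.\ subset which is not in $L_\al$, and that $\al$ is \emph{nonprojectible} if $\al^*=\al$.
The least nonprojectible ordinal above $\om_1^L$ has $\Sigma_2$-cofinality $\om$ and $\Sigma_2$-projectum $\om_1^L$.
In $L$ it is the first ordinal to which none of the three theorems applies.
The difficulty is that $\om$ successive thinnings of a tree may use parameters cofinal in $\al$, while uncountably many requirements are still waiting.

Our approach comes from the work of Dobrinen, Hathaway and Prikry \cite{DHP} on perfect subtrees of $\prod_{n<\om}\kappa_n$, where $\kappa=\sup_n\kappa_n$.
They tag each node with the part of a name which it decides.
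They then thin the tree until the successors of a node carry equal tags (the node is \emph{red}) or incomparable tags (it is \emph{blue}).
When the $\kappa_n$ are measurable, this shows that every new $\om$-sequence recovers the generic branch.
Levine and Mildenberger \cite{LM} removed the measurability.
A second principle in \cite{DHP}, going back to Prikry and Namba, is that infinitely many choices can be made in advance, provided that the branching is wider than the number of possible outcomes.
We combine the two ideas to treat $\kappa$ many reductions with a single tree.
The trees have size $|\al|$ and are \emph{elements} of $L_\al$, and a short sequence of them then meets every requirement.

In the next theorem, which is a theorem of ZFC, cardinals and cofinalities are those of $L$.

\begin{theorem}\label{main}
Let $\al$ be admissible, with $\kappa=|\al|<\al$, and suppose that $L_\al$ contains a cofinal subset of $\kappa$ of order type $\cf(\kappa)$.
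Let $\nu$ be the cardinal successor of $\kappa$ in $L_\al$, or $\al$ if there is none.
There is a minimal $\al$-degree in each of the following cases:
\begin{itemize}
\item[1)] $\kappa$ is regular;
\item[2)] $\om=\cf(\kappa)<\kappa<\al^*$ and $\cf(\nu)=\om$;
\item[3)] $\om<\cf(\kappa)<\kappa<\al^*$.
\end{itemize}
\end{theorem}

The hypothesis on cofinal subsets is automatic if $\kappa$ is regular or $\kappa<\aleph_\kappa$.
Regular cardinals are $\Sigma_2$-admissible, so 1) and Shore's theorem give the following.

\begin{cor}\label{maincor}
There is a minimal $\al$-degree for every admissible $\al$ whose cardinality in $L$ is regular.
In particular, there is one for every admissible $\al<\aleph_\om^L$.
\end{cor}

Case 2) covers the least nonprojectible ordinal above $\aleph_\om^L$.
Case 3) covers every nonprojectible ordinal strictly between $\aleph_{\om_1}^L$ and $\aleph_{\om_1+1}^L$.
The theorem does not decide the problem for all $\al$.
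In particular, it says nothing when $\al^*$ is a singular cardinal of $L$, as happens for $\al=\aleph_\om^L$.

Several other ideas are borrowed.
We present a branch as a lexicographic cut, as in Jockusch's semirecursive sets \cite{Jockusch}.
Chong and Mourad \cite{ChongMourad} found cuts of minimal degree in models of fragments of arithmetic.
For regular $\kappa$ we use Kanamori's trees \cite{Kanamori}; see also Chong's work on minimal $\al$-hyperdegrees \cite{Chong84}.
Lemma \ref{canon} is a relative of the $\Delta$-system theorem for trees of Rubin and Shelah \cite{RubinShelah}.
Case 3) rests on the pressing down argument of S.~Friedman \cite{Friedman}.
Prikry-type forcing was applied to $\al$-degrees by Yang \cite{Yang}, who obtained a minimal cover from measurable cardinals.

The three cases are proved in Sections \ref{sec.regular}, \ref{sec.omega} and \ref{sec.uncountable}.
A set $A\subseteq\al$ is \emph{amenable} (\emph{regular} in \cite{Sacks}) if $A\cap\gamma\in L_\al$ for all $\gamma<\al$.
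Our sets are not amenable.
Section \ref{sec.amenable} shows that in $L$, at the least nonprojectible ordinal above $\om_1$, no amenable set has minimal degree, and ends with some open problems.

\section{Definitions and Basic Lemmas}\label{sec.defs}

\subsection{Basic Definitions}

A set is \defemph{$\al$-finite} if it belongs to $L_\al$.
It is \defemph{$\al$-r.e.} if it is $\Sigma_1$ over $L_\al$, and \defemph{$\al$-recursive} if it is $\Delta_1$ over $L_\al$, parameters being allowed.
We use the following consequences of admissibility (see \cite{Barwise} or \cite{Sacks}).
The $\Sigma_1$ relations are closed under bounded quantifiers.
A $\Sigma_1$ recursion of length less than $\al$ has an $\al$-finite result.
An $\al$-recursive subset of an $\al$-finite set is $\al$-finite.
If each member of an $\al$-finite set has a witness to some $\Sigma_1$ property, then an $\al$-finite function chooses witnesses.

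We identify sets with their characteristic functions.
Subsets of an $\al$-finite set are regarded as subsets of $\al$ by means of an $\al$-finite bijection.

\begin{definition}
A \defemph{neighborhood} is an $\al$-finite partial function from $\al$ to $2$.
We write $A\le_\al B$ iff there is an $\al$-r.e.\ set $W$ of pairs of neighborhoods such that, for every neighborhood $M$,
$$M\subseteq A\iff(\exists M'\subseteq B)\ (M',M)\in W.$$
A set $A$ has \defemph{minimal $\al$-degree} iff $A$ is not $\al$-recursive and every $B\le_\al A$ is either $\al$-recursive or satisfies $A\le_\al B$.
\end{definition}

This is the usual transitive $\al$-reducibility.
If $A\in L$ and $B\le_\al A$, then $B\in L$.
Hence a set of minimal $\al$-degree in $L$ has minimal $\al$-degree in $V$, and we lose nothing by working in $L$.

\begin{convention}\label{conv}
From now on $V=L$, the ordinal $\al$ is admissible, $\kappa=|\al|<\al$, and $\delta=\cf(\kappa)$.
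The ordinal $\nu$ is as in Theorem \ref{main}.
\end{convention}

\begin{assumption}\label{assume}
There is an $\al$-finite cofinal subset of $\kappa$ of order type $\delta$.
\end{assumption}

\begin{fact}\label{facts}
\mbox{}
\begin{itemize}
\item[1)] Every set hereditarily of size less than $\kappa$ is in $L_\kappa$. In particular $\al^*\ge\kappa$.
\item[2)] Every $\al$-finite subset of $L_\kappa$ is in $L_\nu$. For $0<\gamma<\nu$ there is an $\al$-finite map from $\kappa$ onto $L_\gamma$.
\item[3)] If $\al^*>\kappa$, then every $\al$-r.e.\ subset of $L_\kappa$ is $\al$-finite.
\item[4)] If $\al^*=\kappa$, then $\nu=\al$ and $\cf(\al)=\delta$.
\end{itemize}
\end{fact}

The first three items are standard.
For 4), there is an $\al$-recursive injection of $\al$ into $\al^*$ \cite{Sacks}, so $\nu=\al$.
Let $A\subseteq\kappa$ be $\al$-r.e.\ but not $\al$-finite.
Each $A\cap i$ with $i<\kappa$ is $\al$-finite, so its enumeration is complete by some stage below $\al$.
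The least such stages form a non-decreasing $\kappa$-sequence cofinal in $\al$, whence $\cf(\al)=\delta$.

\begin{definition}
Let $N={}^{<\delta}\kappa$.
Its members are \defemph{nodes}, and members of ${}^\delta\kappa$ are \defemph{branches}.
We write $s\sqsubseteq t$ iff $t$ extends $s$, and $|s|$ for the length of $s$.
\end{definition}

Note that $N$ is an $\al$-finite subset of $L_\kappa$.

\begin{definition}\label{def.good}
A \defemph{functional} is an $\al$-r.e.\ set $\Phi$ of pairs $(s,M)$, where $s$ is a node and $M$ is a neighborhood, which is closed under extending $s$.
Let $X$ be a branch and $B\subseteq\al$.
\begin{itemize}
\item[1)] $X$ \defemph{computes $B$ via $\Phi$} iff the neighborhoods contained in $B$ are exactly those $M$ with $(s,M)\in\Phi$ for some $s\sqsubseteq X$.
\item[2)] $B$ \defemph{recovers} $X$ iff there is an $\al$-r.e.\ set $\Psi$ such that the nodes $s\sqsubseteq X$ are exactly those with $(M,s)\in\Psi$ for some neighborhood $M\subseteq B$.
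\item[3)] $X$ is \defemph{good for $\Phi$} iff any set which $X$ computes via $\Phi$ is $\al$-recursive or recovers $X$.
\end{itemize}
\end{definition}

\subsection{Cuts}

A reduction may ask an infinite $\al$-finite question of its oracle.
We present a branch so that each such question is answered by a single node.

Say that a node $t$ is \defemph{left of} a node or branch $s$ iff there is some $i$ in both domains with $t\res i=s\res i$ and $t(i)<s(i)$.
For a branch $X$, let $C_X:N\to2$ be the characteristic function of the set of nodes left of $X$.
For a node $s$, let $C_s$ be defined on the nodes $t$ not extending $s$, with $C_s(t)=1$ iff $t$ is left of $s$.
The map $s\mapsto C_s$ is $\al$-finite, and $s\sqsubseteq s'\sqsubseteq X$ implies $C_s\subseteq C_{s'}\subseteq C_X$.

\begin{lemma}\label{cut}
Let $X$ be a branch which is not $\al$-finite.
Then every $\al$-finite $M\subseteq C_X$ is contained in $C_s$ for some node $s\sqsubseteq X$.
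\end{lemma}

\begin{proof}
Suppose that every node $s\sqsubseteq X$ has an extension in $M^{-1}(1)$.
Then for each $i<\delta$,
$$X(i)=\max\{t(i):M(t)=1,\ |t|>i,\ t\res i=X\res i\}.$$
This defines $X$ by recursion from $M$, so $X$ is $\al$-finite, a contradiction.
The same argument applies to $M^{-1}(0)$, with $\min$ in place of $\max$.
Hence some node $s\sqsubseteq X$ has no extension in $\dom(M)$, and then $M\subseteq C_s$.
\end{proof}

\begin{proposition}\label{transfer}
If a branch $X$ is not $\al$-finite and is good for every functional, then $C_X$ has minimal $\al$-degree.
\end{proposition}

\begin{proof}
If $C_X$ were $\al$-recursive it would be $\al$-finite.
This contradicts Lemma \ref{cut}, since no $C_s$ is total on $N$.

Let $W$ witness $B\le_\al C_X$.
Put $(s,M)\in\Phi$ iff $(M',M)\in W$ for some $M'\subseteq C_s$.
By Lemma \ref{cut}, $X$ computes $B$ via the functional $\Phi$.
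If $B$ is not $\al$-recursive, it recovers $X$ by some $\Psi$.
By Lemma \ref{cut} again, an $\al$-finite $M'$ is contained in $C_X$ iff there are $M\subseteq B$ and $s$ with $(M,s)\in\Psi$ and $M'\subseteq C_s$.
Thus $C_X\le_\al B$.
\end{proof}

\subsection{Red and Blue Outcomes}

\begin{definition}
Fix a functional $\Phi$.
A node $s$ \defemph{gives $x$ the value $b$} iff $M(x)=b$ for some $M$ with $(s,M)\in\Phi$.
Nodes $s,t$ \defemph{disagree at $x$} iff one gives $x$ the value $0$ and the other gives it the value $1$.
Let $R_\Phi$ be the set of pairs of nodes which disagree at some $x$.
\end{definition}

A node may disagree with itself.
The relation $R_\Phi$ is $\al$-r.e.\ and is preserved by extending either node.
For the rest of this subsection, suppose that $X$ computes $B$ via $\Phi$.
Then initial segments of $X$ give only correct values, and each $x<\al$ is given its value by all sufficiently long ones.

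\begin{lemma}[Red Outcome]\label{red}
Let $T\subseteq N$ be $\al$-finite and contain all sufficiently long proper initial segments of $X$.
If $R_\Phi\cap(T\times T)=\emptyset$, then $B$ is $\al$-recursive.
\end{lemma}

\begin{proof}
We have $B(x)=b$ iff some member of $T$ gives $x$ the value $b$.
\end{proof}

\begin{lemma}[Blue Outcome]\label{blue}
Let $\mc{F}$ be an $\al$-finite family of subsets of $N$, each containing an initial segment of $X$.
Suppose that for every node $s\sqsubseteq X$ there are $F\in\mc{F}$ and a node $s'\sqsubseteq X$ such that each $t\in F$ extends $s$ or disagrees with $s'$.
Then $B$ recovers $X$.
\end{lemma}

\begin{proof}
Put $(M,s)\in\Psi$ iff there is an $F\in\mc{F}$ such that each $t\in F$ either extends $s$ or gives some $x\in\dom(M)$ the value $1-M(x)$.
This relation is $\al$-r.e.
If $(M,s)\in\Psi$ and $M\subseteq B$, then the initial segment of $X$ in $F$ must extend $s$, so $s\sqsubseteq X$.

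Conversely, let $s\sqsubseteq X$, and take $F$ and $s'$ as in the hypothesis.
Choose an $\al$-finite function $t\mapsto(x_t,b_t)$, defined on those $t\in F$ not extending $s$, such that $s'$ gives $x_t$ the value $b_t$ and $t$ gives it the value $1-b_t$.
Its range is a neighborhood $M\subseteq B$ with $(M,s)\in\Psi$.
\end{proof}

\begin{lemma}[Localization]\label{local}
Assume $\al^*>\kappa$.
There is an $\al$-finite $d:\kappa\to\al$ such that if $B\circ d$ is $\al$-finite, then $B$ is $\al$-recursive.
\end{lemma}

\begin{proof}
By Fact \ref{facts}, $R_\Phi$ is $\al$-finite.
So there is an $\al$-finite $d:\kappa\to\al$ such that each pair in $R_\Phi$ disagrees at some point of $\ran(d)$.
Suppose that $B\circ d$ is $\al$-finite.
Then $M=B\res\ran(d)$ is a neighborhood, so $(s,M)\in\Phi$ for some $s\sqsubseteq X$.
Let $T$ be the $\al$-finite set of extensions of $s$ which do not disagree with themselves.
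A member of $T$ gives each $x\in\ran(d)$ the value $M(x)$ and no other.
Hence no two members of $T$ disagree, and Lemma \ref{red} applies.
\end{proof}

\section{Minimality when $\kappa$ is Regular}\label{sec.regular}

In this section $\kappa$ is regular, so $\delta=\kappa$.
When $\cf(\nu)=\kappa$, Spector's argument goes through one functional at a time.
The new case is $\cf(\nu)<\kappa$, which needs part 2) of Lemma \ref{fusion}.

\subsection{Perfect Trees}

\begin{definition}[\cite{Kanamori}]
Let $T\subseteq{}^{<\kappa}2$ be nonempty and closed under initial segments.
A node $t$ is \defemph{splitting} iff $t\cat0$ and $t\cat1$ are in $T$.
The tree $T$ is \defemph{perfect} iff every node extends to a splitting node, and both $T$ and its set of splitting nodes are closed under unions of nonempty chains of length less than $\kappa$.
For $t\in T$, the tree $T|t$ consists of the nodes of $T$ comparable with $t$.
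\end{definition}

Suppose that $e$ maps ${}^{<\kappa}2$ to the splitting nodes of a perfect tree $T$, is continuous at limits, and satisfies $e(s\cat b)\sqsupseteq e(s)\cat b$.
The initial segments of its values then form a perfect tree $T_e\subseteq T$.
The branches of $T_e$ are the unions $\bigcup_{i<\kappa}e(y\res i)$ for $y\in{}^\kappa2$.
Such maps $e$ exist, so a perfect tree has $2^\kappa$ branches.

\begin{lemma}[\cite{Kanamori}]\label{closed}
The intersection of a decreasing sequence of fewer than $\kappa$ perfect trees is perfect.
\end{lemma}

\begin{proof}
We may assume $\kappa>\om$.
The intersection is closed under unions of short chains, and it has no maximal nodes because the branching is binary.
So each of its nodes lies on a branch $X$ common to all the trees.
In each tree, the lengths of the splitting nodes along $X$ form a club in $\kappa$.
The intersection of these clubs supplies splitting nodes of the intersection tree.
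Closure of the set of splitting nodes is inherited.
\end{proof}

\begin{definition}
Fix an $\al$-finite perfect tree $T$ and a functional $\Phi$, and let $u\in T$.
Call $u$ \defemph{red} iff no pair of extensions of $u$ in $T$ belongs to $R_\Phi$.
Call $u$ \defemph{dead} iff there is a pair $(t_0,t_1)\in R_\Phi$ such that no extension of $u$ in $T$ disagrees with $t_0$ or with $t_1$.
Call $u$ \defemph{live} iff it is neither red nor dead.
\end{definition}

These notions depend only on $T$ and $R_\Phi$.
Initial segments of live nodes are live.

\begin{observation}\label{live}
\mbox{}
\begin{itemize}
\item[1)] A branch of $T$ through a node which is not live is good for $\Phi$.
\item[2)] Any two live nodes have extensions in $T$ which disagree.
\end{itemize}
\end{observation}

\begin{proof}
1) For a red node use Lemma \ref{red}.
Suppose that the branch $X$ computes a set via $\Phi$, and that $t_0,t_1$ disagree at $x$.
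All long initial segments of $X$ give $x$ a value, and so disagree with $t_0$ or $t_1$.
Thus $X$ passes through no dead node.

2) Let $u_0,u_1$ be live.
As $u_0$ is not red, it has extensions $t_0,t_1\in T$ which disagree.
As $u_1$ is not dead, one of its extensions in $T$ disagrees with $t_0$ or $t_1$.
\end{proof}

\subsection{Simultaneous Fusion}

\begin{lemma}\label{fusion}
Let $T$ be an $\al$-finite perfect tree.
\begin{itemize}
\item[1)] For each functional $\Phi$, there is an $\al$-finite perfect $T'\subseteq T$ all of whose branches are good for $\Phi$.
\item[2)] Let $\langle R_\xi:\xi<\kappa\rangle$ be an $\al$-finite sequence of binary relations on $N$.
There is an $\al$-finite perfect $T'\subseteq T$ all of whose branches are good for every $\Phi$ with $R_\Phi\in\{R_\xi:\xi<\kappa\}$.
\end{itemize}
\end{lemma}

\begin{proof}
1) If some $u\in T$ is not live, take $T'=T|u$.
Otherwise define $e$ as follows.
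Let $e(\emptyset)$ be a splitting node, and take unions at limits.
Given $e(s)$, search for extensions in $T$ of $e(s)\cat0$ and $e(s)\cat1$ which disagree, and extend them to splitting nodes $e(s\cat0)$ and $e(s\cat1)$.
By Observation \ref{live} every search succeeds.
This is a $\Sigma_1$ recursion of length $\kappa$, so $e$ and $T'=T_e$ are $\al$-finite.
Distinct members of $F_i=\{e(s):|s|=i\}$ disagree, so Lemma \ref{blue} applies to every branch of $T'$, with $\mc{F}=\{F_i:i<\kappa\}$.

2) Define $e$ in the same way, except at successor steps.
Given $e(s)$, start with $u_0=e(s)\cat0$ and $u_1=e(s)\cat1$, and run through the ordinals $\xi\le|s|$ in order.
At step $\xi$, if $u_0,u_1$ have $R_\xi$-related extensions in $T$, replace them by the $<_L$-least such pair.
Otherwise do nothing.
Take unions at limit steps.
Finally extend $u_0,u_1$ to splitting nodes $e(s\cat0)$ and $e(s\cat1)$.
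All quantifiers range over $\al$-finite sets, so $e$ and $T'=T_e$ are $\al$-finite.

Suppose that $R_\Phi=R_\xi$ and $X=\bigcup_ie(y\res i)$.
By Observation \ref{live}, we may assume that every node along $X$ is live for $T$ and $\Phi$.
For $\xi\le i<\kappa$ let
$$F_i=\{e(s):|s|=i,\ s\sqsupseteq y\res\xi,\ e(s)\text{ is live}\}.$$
This family is $\al$-finite because $R_\xi$ and $y\res\xi$ are.
Also $e(y\res i)\in F_i$.

Let $e(s)$ be any other member of $F_i$, and let $j\ge\xi$ be the first place where $s$ differs from $y$.
Consider step $\xi$ in the treatment of $e(y\res j)$.
The nodes $u_0,u_1$ at that step are initial segments of the live nodes $e(s)$ and $e(y\res i)$, so they are live.
They were therefore replaced by nodes which disagree.
Hence $e(s)$ disagrees with $e(y\res i)$, and Lemma \ref{blue} shows that $X$ is good for $\Phi$.
\end{proof}

\begin{theorem}\label{thm.regular}
If $\kappa$ is regular, there is a minimal $\al$-degree.
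\end{theorem}

\begin{proof}
Let $\theta=\cf(\nu)\le\kappa$.
A sequence of fewer than $\theta$ many $\al$-finite trees lies inside some $L_\gamma$ with $\gamma<\nu$.
By Fact \ref{facts} it is the composition of a member of $L_\kappa$ with an $\al$-finite map from $\kappa$ onto $L_\gamma$, so it is $\al$-finite.
By Lemma \ref{closed}, we may therefore build a decreasing sequence $\langle T_j:j<\theta\rangle$ of $\al$-finite perfect trees, starting from ${}^{<\kappa}2$ and intersecting at limits.
We specify the successor steps so as to obtain a branch as in Proposition \ref{transfer}.

\underline{Case 1}: $\theta=\kappa$.
List the functionals as $\Phi_j$ and the $\al$-finite branches as $Z_j$, for $j<\kappa$.
Apply Lemma \ref{fusion} 1) to $T_j$ and $\Phi_j$, obtaining $T'$.
Choose $u_j\in T'$ of length at least $j$ with $u_j\not\sqsubseteq Z_j$, and let $T_{j+1}=T'|u_j$.
Then $X=\bigcup_ju_j$ is a branch of every $T_j$.
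It is good for all functionals and is not $\al$-finite.

\underline{Case 2}: $\theta<\kappa$.
By Fact \ref{facts}, $\al^*>\kappa$, and so every $R_\Phi$ is in $L_\nu$.
Let $\langle\nu_j:j<\theta\rangle$ be increasing and cofinal in $\nu$, with $\nu_0>\kappa$.
Obtain $T_{j+1}$ from $T_j$ by Lemma \ref{fusion} 2), using an $\al$-finite list of all binary relations on $N$ which lie in $L_{\nu_j}$.
By Lemma \ref{closed} the tree $\bigcap_{j<\theta}T_j$ is perfect, although it need not be $\al$-finite.
All of its $2^\kappa$ branches are good for every functional, and at most $\kappa$ of them are $\al$-finite.
\end{proof}

\section{Minimality when $\kappa$ is Singular of Countable Cofinality}\label{sec.omega}

In this section $\om=\delta<\kappa$.
Using Assumption \ref{assume}, fix an $\al$-finite sequence $\langle\lambda_n:n<\om\rangle$ of infinite cardinals, cofinal in $\kappa$, with $\lambda_{n+1}>2^{\lambda_n}$.
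Let $P(k)=\prod_{n<k}\lambda_n$ and $P=\bigcup_{k<\om}P(k)$.
The perfect trees we need are copies of $P$ inside $P$.

\subsection{Simultaneous Canonization}

\begin{definition}
Let $\Lambda=\{0\}\cup\{\lambda_n:n<\om\}$.
A \defemph{tag} is a sequence of zeros and ones whose length is in $\Lambda$.
A \defemph{tagging} assigns a tag to each node of $P$.
An \defemph{embedding} is an injection $e:P\to P$ which preserves $\sqsubseteq$ and satisfies $|e(u)|=|u|+1$.
\end{definition}

\begin{lemma}[Red-Blue Canonization]\label{canon}
Let $\langle\psi_\xi:\xi<\kappa\rangle$ be a sequence of taggings.
There is an embedding $e$ such that the following holds for every $n<\om$:
\begin{itemize}
\item[$(*)_n$] Whenever $k\le n$, $\xi<\lambda_k$ and $u\in P(k)$, there is an $m$ with $k\le m\le n$ such that for all $v,w\in P(n)$ extending $u$, the tags $\psi_\xi(e(v))$ and $\psi_\xi(e(w))$ have the same length, and they are equal iff $v\res m=w\res m$.
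\end{itemize}
\end{lemma}

\begin{proof}
Consider the following game.
In round $k$, player I plays a node $t_k\in P(k+1)$ and makes a forecast for each $(\xi,n)\in\lambda_k\times\om$.
The forecast consists of a length $\ell(\xi,n)\in\Lambda$, a date $m(\xi,n)<\om$ and, if $m(\xi,n)\le k$, a tag $a(\xi,n)$.
Player II then plays a set $Z_k$ of at most $\lambda_k$ nodes and tags.
Player I wins iff these rules hold in every round $k$:
\begin{itemize}
\item[1)] The node $t_k$ extends the earlier nodes, and nothing announced earlier is changed.
\item[2)] If $\xi<\lambda_k$ and $n\le k$, then $m(\xi,n)\le k$ and $a(\xi,n)=\psi_\xi(t_n)$, and this tag has length $\ell(\xi,n)$.
\item[3)] If $k>0$, then $t_k\notin Z_{k-1}$, and $a(\xi,n)\notin Z_{k-1}$ whenever $\xi<\lambda_{k-1}$ and $m(\xi,n)=k$.
\end{itemize}
The game is closed for player I, hence determined.

\underline{Claim}: Player I has a winning strategy.

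Let $\sigma$ be any strategy for player II.
Choose sets $K_0\subseteq K_1\subseteq\cdots$ with $|K_k|\le2^{\lambda_k}$ and with two properties.
First, $K_k$ contains $\psi_\xi(t)$ for all $\xi<\lambda_k$ and $t\in P$ with $|t|\le k+1$.
Second, whenever II follows $\sigma$ and all tags announced through round $k$ lie in $K_k$, the response $Z_k$ is contained in $K_k$.
To obtain the second property, note that a set of size $2^{\lambda_k}$ gives rise to at most $2^{\lambda_k}$ such positions, each involving at most $\lambda_k$ tags.
So it suffices to close off in $\lambda_k^+$ steps.

Since $\lambda_{k+1}>2^{\lambda_k}$, there is a chain of nodes $t_k\in P(k+1)$ with $t_{k+1}\notin K_k$.
Let $a(\xi,n)=\psi_\xi(t_n)$, and let $\ell(\xi,n)$ be its length.
Let $m(\xi,n)$ be the least $k$ such that $\xi<\lambda_k$ and $a(\xi,n)\in K_k$.
Have player I play these nodes and forecasts against $\sigma$.
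Rule 1) is clear, and rule 2) follows from the first property of $K_k$.
All tags announced through round $k$ lie in $K_k$, so $Z_k\subseteq K_k$.
Rule 3) now follows from the choice of the nodes and the minimality of the dates.
Thus $\sigma$ is not winning, which proves the Claim.

Fix a winning strategy for player I.
To each $u\in P(k)$ we attach a position $\pi(u)$, consistent with the strategy and ending with I's move in round $k$.
We let $e(u)$ be the node played in that move.
Let $\pi(\emptyset)$ be the opening move.
Given level $k$, list $P(k+1)$ in order type $\lambda_k$.
For each $v$ in turn, obtain $\pi(v)$ from $\pi(v\res k)$ by letting II play as follows and letting I respond.
The set $Z_k$ consists of the nodes $e(w)$, and of all tags announced in $\pi(w)$ for pairs in $\lambda_k\times\om$, where $w$ ranges over the predecessors of $v$ in the list.
This set has size at most $\lambda_k$.
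By rules 1) and 3), $e$ is an embedding.

Now fix $k\le n$, $\xi<\lambda_k$ and $u\in P(k)$.
The position $\pi(u)$ determines $\ell(\xi,n)$ and $m(\xi,n)$.
By rule 2) in round $n$, we have $m(\xi,n)\le n$.
By the same rule, for each $v\in P(n)$ extending $u$, the tag $\psi_\xi(e(v))$ has length $\ell(\xi,n)$ and is the tag announced for $(\xi,n)$ in $\pi(v)$.
If $m(\xi,n)\le k$, this tag was already announced in $\pi(u)$, and $m=k$ works.
Otherwise let $m=m(\xi,n)$.
The tag is announced in $\pi(v\res m)$, so it depends only on $v\res m$.
As $\xi<\lambda_{m-1}$, rule 3) and the choice of II's moves show that different nodes $v\res m$ above $u$ yield different tags.
\end{proof}

\begin{lemma}\label{effective}
Assume $\al^*>\kappa$.
If the sequence of taggings in Lemma \ref{canon} is $\al$-finite, then $e$ can be chosen to be $\al$-finite.
\end{lemma}

\begin{proof}
Let $Q$ consist of the maps defined on $\bigcup_{k\le n}P(k)$, for some $n$, which satisfy the requirements for an embedding there and satisfy $(*)_0,\dots,(*)_n$.
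Ordered by extension, $Q$ is an $\al$-finite tree contained in $L_\kappa$.
By Lemma \ref{canon} it has an infinite path.

For $\gamma<\al$, let $Q_\gamma$ be the set of members of $Q$ all of whose immediate successors lie in $\bigcup_{\beta<\gamma}Q_\beta$.
The set $Q'=\bigcup_{\gamma<\al}Q_\gamma$ is $\al$-r.e., hence $\al$-finite.
By admissibility $Q'=Q_\gamma$ for some $\gamma<\al$.
As $Q_{\gamma+1}\subseteq Q'$, each member of $Q\setminus Q'$ has an immediate successor in $Q\setminus Q'$.
By induction, no member of an infinite path is in any $Q_\beta$, so $Q\setminus Q'\ne\emptyset$.
Choosing $<_L$-least successors in $Q\setminus Q'$ gives an $\al$-finite path, whose union is the required embedding.
\end{proof}

\subsection{The Minimal Branch}

\begin{theorem}\label{thm.omega}
If $\om=\cf(\kappa)<\kappa<\al^*$ and $\cf(\nu)=\om$, there is a minimal $\al$-degree.
\end{theorem}

\begin{proof}
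Let $\langle\nu_j:j<\om\rangle$ be increasing and cofinal in $\nu$, with $\nu_0$ large enough that $L_{\nu_0}$ contains a tagging.
Let $f_0$ be the identity on $P$.
Given the $\al$-finite map $f_j$, apply Lemma \ref{effective} to an $\al$-finite list of the taggings $\psi\circ f_j$, where $\psi$ ranges over the taggings in $L_{\nu_j}$.
Call the resulting embedding $e_j$, and put $f_{j+1}=f_j\circ e_j$.
The nodes $f_j(\emptyset)$ form a strictly increasing chain.
Let $X$ be their union.

Every $\al$-finite tagging $\psi$ lies in some $L_{\nu_j}$.
With $f=f_{j+1}$, we have $X=\bigcup_nf(y\res n)$ for some branch $y$ of $P$.
By $(*)_n$, there are $k$ and numbers $m_n\le n$, for $n\ge k$, with the following property:
\begin{itemize}
\item[$(\dagger)$] For $v\in P(n)$ extending $y\res k$, the tags $\psi(f(v))$ and $\psi(f(y\res n))$ have the same length, and they are equal iff $v\res m_n=y\res m_n$.
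\end{itemize}
It follows that $X$ is not $\al$-finite.
Otherwise we could give the nodes along $X$ a tag of length $\lambda_0$ and all other nodes the empty tag, contradicting $(\dagger)$ for $n=k+1$.

Suppose that $X$ computes $B$ via $\Phi$, and let $d$ be given by Lemma \ref{local}.
Define a tagging $\psi$ as follows.
If $s$ does not disagree with itself, take the largest $n\le|s|$ such that $s$ gives a value to $d(i)$ for all $i<\lambda_n$, and let $\psi(s)$ be the sequence of these values.
If $s$ disagrees with itself, or there is no such $n$, let $\psi(s)=\emptyset$.
The relations used here are $\al$-r.e.\ subsets of $L_\kappa$, so they are $\al$-finite, and so is $\psi$.
Nodes with different tags of the same length disagree.

Each $(B\circ d)\res\lambda_n$ is in $L_\kappa$, so $B\res d[\lambda_n]$ is a neighborhood, and a single initial segment of $X$ gives all of its values.
Hence the tags along $X$ are initial segments of $B\circ d$, with lengths tending to $\kappa$.
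Take $f$, $y$, $k$ and $m_n$ as in $(\dagger)$ for this $\psi$.

\underline{Case 1}: There are $m$ and an infinite $I\subseteq\om$ with $m_n=m$ for all $n\in I$.
Here $m\ge k$.
Let $z$ be $y\res m$ followed by zeros.
By $(\dagger)$,
$$B\circ d=\bigcup_{n\in I}\psi(f(z\res n)).$$
Since $\kappa>\om$, the set $I$ is $\al$-finite.
Thus $B\circ d$ is $\al$-finite, and $B$ is $\al$-recursive.

\underline{Case 2}: $m_n$ tends to infinity.
For $n\ge k$, let $F_n=\{f(v):v\in P(n),\ v\sqsupseteq y\res k\}$.
This family is $\al$-finite, and $f(y\res n)\in F_n$.
Given a node $s\sqsubseteq X$, choose $n$ with $s\sqsubseteq f(y\res m_n)$.
By $(\dagger)$, each member of $F_n$ extends $s$ or disagrees with $f(y\res n)$.
By Lemma \ref{blue}, $B$ recovers $X$.

So $X$ is good for every functional, and Proposition \ref{transfer} applies.
\end{proof}

\section{Minimality when $\kappa$ is Singular of Uncountable Cofinality}\label{sec.uncountable}

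Here no thinning is needed.
Friedman's argument \cite{Friedman} supplies a branch, and Section \ref{sec.defs} turns it into a minimal $\al$-degree.
This completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm.uncountable}
If $\om<\cf(\kappa)<\kappa<\al^*$, there is a minimal $\al$-degree.
\end{theorem}

\begin{proof}
Fix an $\al$-finite continuous increasing sequence $\langle\kappa_i:i<\delta\rangle$ of infinite cardinals cofinal in $\kappa$.
For $a\in L_\kappa$, let $r(a)$ be the position of $a$ in $<_L$.
If $a\in{}^{\kappa_i}2$, then $r(a)<\kappa_i^+$.
For $Z,Z'\in{}^\kappa2$, write $Z'\prec Z$ iff $r(Z'\res\kappa_i)<r(Z\res\kappa_i)$ for club many $i$.
As $\delta>\om$, this relation is well-founded.
Let $Z$ be $\prec$-minimal in ${}^\kappa2\setminus L_\al$, and put $X(i)=r(Z\res\kappa_i)$.
The branch $X$ is not $\al$-finite, since $Z$ can be read off from it.

Suppose that $X$ computes a set $B$ which is not $\al$-recursive.
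Let $d$ be given by Lemma \ref{local}, so that $Z'=B\circ d$ is not $\al$-finite.
By minimality, $X(i)\le r(Z'\res\kappa_i)$ for stationarily many limit ordinals $i$.
For such $i$, let $g_i$ be the $<_L$-least map from $\kappa_i$ onto $r(Z'\res\kappa_i)+1$, and choose $c(i)<\kappa_i$ with $g_i(c(i))=X(i)$.
By Fodor's Lemma, $c$ is bounded below $\kappa$ on a stationary set $S$.
So $c\res S$ is $\al$-finite.

For $i\in S$, the restriction $B\res d[\kappa_i]$ is a neighborhood.
From it and the parameter $c\res S$ we obtain in turn $Z'\res\kappa_i$, $g_i$, $X(i)$, $Z\res\kappa_i$ and $X\res i$, by a single partial $\al$-recursive procedure.
Put $(M,s)\in\Psi$ iff for some $i\in S$ the domain of $M$ is $d[\kappa_i]$ and the procedure, applied to $M$ and $i$, returns an extension of $s$.
Then $\Psi$ shows that $B$ recovers $X$.
Proposition \ref{transfer} finishes the proof.
\end{proof}

\section{Failure of Minimality for Amenable Sets, and Open Problems}\label{sec.amenable}

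We end by showing that sets which are not amenable are needed at the first ordinal not covered by the earlier theorems.
Let $\kappa=\om_1$, and let $\al$ be the least nonprojectible ordinal above $\kappa$.
Call $\gamma<\al$ \defemph{stable} iff $L_\gamma\prec_{\Sigma_1}L_\al$.
The stable ordinals are unbounded in $\al$.
Limits of stable ordinals are nonprojectible, as are uncountable cardinals of $L_\al$ (see \cite[Section V.7]{Barwise}).
Hence $\kappa$ is the largest cardinal of $L_\al$, and the stable ordinals above $\kappa$ form a sequence $\al_0<\al_1<\cdots$ of length $\om$, cofinal in $\al$.

\begin{lemma}\label{pione}
If $S\subseteq[\al_0,\al)$ is countable, then $\al\setminus S$ is $\al$-r.e.
\end{lemma}

\begin{proof}
Let $h$ be a partial $\al$-recursive function such that $\{h(\xi,\gamma):\xi<\kappa\}$ is the $\Sigma_1$ Skolem hull of $\kappa\cup\{\kappa,\gamma\}$ in $L_\al$.
This hull is transitive, because every $\al$-finite set has size at most $\kappa$ in $L_\al$.
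For $\gamma=\al_m$ it is therefore a $\Sigma_1$-elementary level containing $\al_m$, so it includes $\al_{m+1}$.
Thus we can write $S=\{h(\xi_n,\al_{m_n}):n<\om\}$, where $\al_{m_n}\le h(\xi_n,\al_{m_n})$.
The sequence of pairs $(m_n,\xi_n)$ is $\al$-finite.

The relation $\gamma=\al_m$ is $\Pi_1$.
It says that $\gamma>\kappa$ is stable and that exactly $m$ ordinals $\beta\in(\kappa,\gamma)$ satisfy $L_\beta\prec_{\Sigma_1}L_\gamma$.
Now $u\in S$ iff there are $n<\om$ and $\gamma\le u$ such that $\gamma=\al_{m_n}$ and $h(\xi_n,\gamma)$, if defined, equals $u$.
By admissibility this is $\Pi_1$.
\end{proof}

The next argument is in the style of Posner and Robinson \cite{PosnerRobinson}.

\begin{theorem}\label{thm.amenable}
For this $\al$, no amenable set has minimal $\al$-degree.
\end{theorem}

\begin{proof}
Let $G$ be amenable and not $\al$-recursive.

First suppose that $(L_\al,\in,G)$ is not admissible.
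Then some function from $\kappa$ to $\al$ with unbounded range is $\Sigma_1$ over this structure.
Every $\om$-sequence in $\kappa$ is $\al$-finite.
Composing with a suitable one, we get a cofinal sequence $\langle\gamma_n:n<\om\rangle$, which is $\Sigma_1$ over the structure and has a stable ordinal between any two consecutive terms.
If $W\subseteq\al$ is $\al$-r.e., then for all large $n$ the enumeration of $W\cap\gamma_n$ is complete by stage $\gamma_{n+1}$.
So $W\le_\al G$.
By \cite{SacksSimpson} there are $\al$-r.e.\ sets of incomparable $\al$-degrees, so the degree of $G$ is not minimal.

Now suppose that $(L_\al,\in,G)$ is admissible.
Let $E\subseteq\kappa$ be $\Sigma_1$ over it.
Each $E\cap i$ with $i<\kappa$ is $\al$-finite, so is enumerated by some stage $\al_n$.
One $n$ works for unboundedly many $i$, so $E$ is $\al$-finite by amenability.
The same follows for bounded subsets of $\al$ which are $\Sigma_1$ over this structure.

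A \defemph{string} is a neighborhood whose domain is an ordinal.
Let $\langle W_e:e<\al\rangle$ be a uniform enumeration of the $\al$-r.e.\ sets of strings.
Say that a set \defemph{avoids} $G$ iff it contains no initial segment of $G$.
Let $U_n$ be the union of those $W_e$ with $e<\al_n$ which avoid $G$.
By the previous paragraph, $U_n$ is $\al$-r.e.
There is a $u_n\ge\al_n$ with
$$(G\res u_n)\cat(1-G(u_n))\notin U_n,$$
since otherwise $G$ could be computed by recursion from $G\res\al_n$ and $U_n$.
Choose $b$ such that $G(u_n)=b$ for infinitely many $n$, and let $S$ be the set of these $u_n$.
By Lemma \ref{pione}, fix an enumeration of $\al\setminus S$, and let $t(x)$ be the stage at which $x$ appears in it.

Define an increasing sequence of strings $\sigma_x$, for $x<\al$, starting with $\emptyset$ and taking unions at limits.
Suppose that $G(x)\ne b$, so that $t(x)$ is defined.
Look for the least $e<x$ which has not yet acted and is such that an extension of $\sigma_x$ enters $W_e$ by stage $t(x)$.
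If there is one, then $e$ \defemph{acts}, and $\sigma_{x+1}$ is the least such extension followed by $0$.
In all other cases let $\sigma_{x+1}=\sigma_x\cat0$.
We have $\sigma_x=\sigma(G\res x)$ for a partial $\al$-recursive function $\sigma$.
So $A=\bigcup_x\sigma_x$ is amenable and $A\le_\al G$.

\underline{Claim}: If every proper initial segment of $A$ has an extension in $W_e$, then $W_e$ contains an initial segment of $A$.

Suppose not, so that $e$ never acts.
The set of smaller indices which act is $\al$-finite.
By admissibility of $(L_\al,\in,G)$, they have all acted before some step $x_0>e$.
Let $U$ consist of the strings $\tau\cat(1-b)$, with $|\tau|\ge x_0$, such that $\sigma(\tau)$ is defined and some extension of it enters $W_e$ at a stage by which $|\tau|$ has not appeared in $\al\setminus S$.
The set $U$ is $\al$-r.e.
It avoids $G$, since otherwise an index at most $e$ would act at a step $|\tau|\ge x_0$.
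Hence $U\subseteq U_n$ for all large $n$.
But members of $S$ never appear in $\al\setminus S$, so $(G\res u_n)\cat(1-b)\in U$ whenever $u_n\in S$ and $u_n\ge x_0$.
This contradicts the choice of the $u_n$ and proves the Claim.

Let $A_0(x)=A(2x)$, so that $A_0\le_\al G$.
The set $A_0$ is not $\al$-recursive.
Otherwise the strings whose even part contradicts $A_0$ would violate the Claim.
Suppose that $W$ witnesses $A\le_\al A_0$.
Let $D$ be the set of strings $\tau$ for which there is an $(M',M)\in W$ such that $M'$ is contained in the even part of $\tau$ and $M$ contradicts $\tau$.
No initial segment of $A$ is in $D$.
Given one, take an odd ordinal $x$ beyond it and an $M'\subseteq A_0$ with $(M',A\res\{x\})\in W$.
A sufficiently long initial segment of $A$, changed at $x$, is then an extension in $D$.
This contradicts the Claim.
So $A\not\le_\al A_0$, and hence $G\not\le_\al A_0$.
Thus the degree of $G$ is not minimal.
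\end{proof}

At singular $\kappa$, the hypothesis $\al^*>\kappa$ made the relevant part of each functional $\al$-finite.
Without it, Lemmas \ref{local} and \ref{effective} are not available.

\begin{question}
In $L$, is there a minimal $\al$-degree when $\al$ is the least admissible ordinal above $\aleph_\om$?
\end{question}

The proof of Theorem \ref{thm.omega} composes only $\om$ many embeddings, because Prikry's trees lack the closure provided by Lemma \ref{closed}.

\begin{question}
In $L$, which admissible $\al$ with $|\al|=\aleph_\om<\al^*$ and $\cf(\nu)>\om$ have a minimal $\al$-degree?
\end{question}

\end{document}
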